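\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\opt}{\textsc{OPT}}
\newcommand{\srpt}{\textsc{SRPT}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{SRPT on Identical Machines, One Pair of Jobs at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox and Moseley proved that Shortest-Remaining-Processing-Time (\srpt) is
$(1+\eps)$-speed $\frac{4}{\eps}$-competitive for average flow time on $m$
identical machines. Their proof uses a potential function, and a later proof of
scalability uses dual fitting.

We prove the theorem, for every $\eps>0$, by counting. We bound the delay that
two jobs can cause each other and charge it to one of the two. The argument
needs no potential function, linear program or busy period. With one more
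lemma, the same method shows that \srpt\ is $(1+\eps)$-speed
$\frac{3+\eps}{\eps}$-competitive for all $\ell_k$-norms of flow time. This
implies and improves the bound $\frac{4}{\eps^2}$ of Fox and Moseley.
\end{abstract}

\section{Introduction}

Suppose that $n$ jobs arrive online at a system of $m$ identical machines. Job
$J_i$ has release time $r_i$ and processing time $p_i>0$. It may be preempted
and migrated, but it can occupy only one machine at a time. If it completes at
time $C_i$, its \emph{flow time} is $C_i-r_i$. The standard objective is the
total, or equivalently the average, flow time. The algorithm \srpt\ runs the $m$
available jobs with the least work left, or all available jobs if there are
fewer than $m$.

For $m\geq 2$ no online algorithm has a constant competitive ratio \cite{LR07},
so it is usual to give the algorithm faster machines \cite{KP00}. An algorithm
is \emph{$s$-speed $c$-competitive} if its cost on machines of speed $s$ is at
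most $c$ times the optimal cost on machines of speed $1$. It is \emph{scalable}
if it is $(1+\eps)$-speed $O(1)$-competitive for every fixed $\eps>0$. Pruhs,
Sgall and Torng \cite{PST04} asked whether \srpt\ is scalable, and Fox and
Moseley answered with the following theorem. Our main contribution is a short,
elementary proof of it.

\begin{theorem}[\cite{FM11}]\label{thm:avg}
For every $\eps>0$, \srpt\ on $m$ identical machines is $(1+\eps)$-speed
$\frac{4}{\eps}$-competitive for average flow time.
\end{theorem}

A good average can conceal a few very long waits. For this reason Bansal and
Pruhs \cite{BP03} proposed minimizing the $\ell_k$-norm
$(\sum_i (C_i-r_i)^k)^{1/k}$. The second theorem of \cite{FM11} states that
\srpt\ is $(1+\eps)$-speed $\frac{4}{\eps^2}$-competitive for this objective
when $k\geq1$ and $0<\eps\leq\frac12$. Our method gives a stronger statement.

\begin{theorem}\label{thm:lk}
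For every $\eps>0$ and $k\geq 1$, \srpt\ on $m$ identical machines is
$(1+\eps)$-speed $\frac{2+(1+\eps)^{1/k}}{\eps}$-competitive for the
$\ell_k$-norm of flow time. When $\eps\leq1$, this ratio is at most
$\frac{4}{\eps}\leq\frac{4}{\eps^2}$.
\end{theorem}

Both proofs are self-contained. Theorem~\ref{thm:avg} needs only the two
observations in Section~\ref{sec:prelim} and the count in
Section~\ref{sec:total}.

\medskip
\noindent{\bf Related Work:} Phillips, Stein, Torng and Wein \cite{PSTW02}
showed that \srpt\ is $1$-competitive for average flow time at speed
$2-\frac1m$. Torng and McCullough \cite{TM08} improved the ratio to $\frac1s$
for all speeds $s\geq2-\frac1m$. Chekuri, Goel, Khanna and Kumar \cite{CGKK04}
showed that a different algorithm is scalable for all $\ell_k$-norms.

The proof of Theorem~\ref{thm:avg} in \cite{FM11} combines a busy-period lemma,
a potential function and a charging scheme for job completions. Its terms add
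up to $\frac{3+\eps}{\eps}$, which gives the theorem for $\eps\leq1$, and larger
$\eps$ is covered by \cite{TM08}. The $\ell_k$-norms need a second potential
function and a telescoping charge. Vaze and Nair \cite{VN19} later used another
potential function to analyze \srpt\ with speed scaling.

The work closest to our proof of Theorem~\ref{thm:avg} is that of Xu, de
Veciana, Lau and Zhou \cite{XVLZ17}. They obtain the ratio $3+\frac3\eps$ by the
dual-fitting method of Anand, Garg and Kumar \cite{AGK12}. They relax the
problem, pass to the dual, compute how much each arrival increases the total
flow time of \srpt, and check feasibility by cases. Our two kinds of charge are
combinatorial counterparts of the two main terms in their dual constraint.
Working with pairs of jobs removes the relaxation, the dual and the formula for
the increase, and a single rescaling of time covers all $\eps>0$.

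We borrow three further ideas. Splitting an objective into pairwise delays is
classical for total completion time; see, for example, \cite{MPT94}. Paying for
a job that is still alive in the optimal schedule with work that \srpt\ does on
other jobs comes from the completion analysis in \cite{FM11}. Finally,
Lemma~\ref{lem:busy}, which we use only for the $\ell_k$-norms, is a variant of
the busy-period lemma in \cite{FM11}, where it is traced to
\cite{MRSG99,PST04}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, \srpt\ has speed $s=1+\eps$ and \opt\ is any schedule of speed $1$.
A job is \emph{alive} if it is released and unfinished. It \emph{waits} if it is
alive and not running. \srpt\ chooses its jobs at each release and completion,
breaking ties arbitrarily. We use one property of this rule: \emph{whenever a
job waits, all $m$ machines run jobs that have no more work left than it has.}

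Let $C_i$ and $F_i=C_i-r_i$ be the completion time and flow time of $J_i$ under
\srpt, and let $C^O_i$ and $F^O_i$ be the same quantities under \opt. Let
$p_i(t)$ be the work that \srpt\ has yet to do on $J_i$ at time $t$. In
particular, $p_i(t)=p_i$ for $t\leq r_i$ and $p_i(t)=0$ for $t\geq C_i$. We write
$x^+=\max\{x,0\}$. For $i\neq j$, define
$$d_{ij}=\min\{p_i(r_j),\,p_j\}.$$

\begin{lemma}\label{lem:pair}
After time $r_j$, \srpt\ spends at most $d_{ij}/s$ time running one of $J_i,J_j$
while that job has no more work left than the other.
\end{lemma}

\begin{proof}
The function $\min\{p_i(t),p_j(t)\}$ is nonnegative and nonincreasing. It equals
$d_{ij}$ at time $r_j$, and it falls at rate $s$ at the times in question.
\end{proof}

Our second observation is that \srpt\ does at most $ms$ units of work per unit
of time. Hence, for all real $t$ and $x$,
\begin{equation}\label{eq:cap}
\sum_{i\,:\,C_i\leq t+x}p_i(t)\;\leq\; ms\,x^+ .
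\end{equation}

\subsection{Charging Pairs}

Both proofs bound the flow times of \srpt\ by sums of the numbers $d_{ij}$, and
then divide the pairs into two kinds. If \srpt\ finishes $J_i$ early compared
with \opt's treatment of $J_j$, we charge $d_{ij}$ to $J_j$ and
apply~\eqref{eq:cap}. Otherwise we charge it to $J_i$, and use the fact that
\opt\ does at most $m$ units of work per unit of time. Charges of the second
kind are bounded in terms of \srpt's own cost, and the extra speed absorbs them.

\section{Total Flow Time}
\label{sec:total}

Number the jobs so that $r_1\leq\dots\leq r_n$. Let $F=\sum_iF_i$,
$F^O=\sum_iF_i^O$ and $P=\sum_ip_i$. Let $w_j=F_j^O-p_j\geq0$ be the time that
$J_j$ spends waiting under \opt.

Under \srpt, job $J_i$ waits for $F_i-p_i/s$ time, and a waiting job always sees
$m$ running jobs. So $m(F-P/s)$ is the sum, over pairs $i<j$, of the time during
which one of $J_i,J_j$ runs and the other waits. By Lemma~\ref{lem:pair},
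\begin{equation}\label{eq:pairs}
m(sF-P)\;\leq\;\sum_{i<j}d_{ij}.
\end{equation}
Put $\sigma=1+\eps/2$, so that $\sigma\geq1$ and $s/\sigma\leq2$. For each pair
$i<j$, charge $d_{ij}$ to the later job $J_j$ if $\sigma(C_i-r_j)\leq w_j$, and
to the earlier job $J_i$ otherwise.

\medskip\noindent\emph{Charges to the Later Job:} Fix $j$. Each pair $i<j$
charged to $J_j$ has $C_i\leq r_j+w_j/\sigma$ and $d_{ij}\leq p_i(r_j)$.
By~\eqref{eq:cap}, these charges total at most $msw_j/\sigma\leq2mw_j$.

\medskip\noindent\emph{Charges to the Earlier Job:} Fix $i$, and consider a pair
$i<j$ charged to $J_i$. Since $J_j$ waits for only $w_j$ time under \opt, and
$d_{ij}\leq p_j$, \opt\ has done $d_{ij}$ units of work on $J_j$ by time
$$r_j+w_j+d_{ij}\;\leq\; r_j+\sigma(C_i-r_j)+p_i\;\leq\; r_i+\sigma F_i+p_i .$$
The last step uses $r_j\geq r_i$ and $\sigma\geq1$. None of this work is done
before $r_i$. Thus, for all such $j$, it lies in one interval of length
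$\sigma F_i+p_i$, and these charges total at most $m(\sigma F_i+p_i)$.

\medskip\noindent{\bf Final Analysis:} Add up the charges in~\eqref{eq:pairs}
and divide by $m$. Since $\sum_jw_j=F^O-P$, we get
$$sF-P\;\leq\;2(F^O-P)+\sigma F+P .$$
The terms in $P$ cancel, leaving $(s-\sigma)F\leq2F^O$. As $s-\sigma=\eps/2$,
this proves Theorem~\ref{thm:avg}. \qed

\section{$\ell_k$-Norms of Flow Time}
\label{sec:lk}

Inequality~\eqref{eq:pairs} controls only the sum of the flow times. For other
norms we need a bound for each job, which we get by starting the count somewhat
before the job's release. The following lemma is proved in
Section~\ref{sec:busy}.

\begin{lemma}\label{lem:busy}
For every job $J_i$ there is a time $a\leq r_i$ such that
$$ms(C_i-a)\;\leq\;2mp_i+\sum_{j\neq i\,:\,r_j\geq a}d_{ij}.$$
\end{lemma}

Let $x_i=(\eps F_i-2p_i)^+$, and fix a threshold $\tau\geq0$. We charge a term
$d_{ij}$ in the lemma to $J_i$ if $C_j^O\leq C_i+\tau$, and to $J_j$ otherwise.

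\medskip\noindent\emph{Charges to $J_i$:} \opt\ processes every job with
$r_j\geq a$ and $C_j^O\leq C_i+\tau$ entirely within $[a,C_i+\tau]$. Since
$d_{ij}\leq p_j$, these terms total at most $m(C_i-a)+m\tau$. Subtract this
amount from both sides of the lemma, and use $C_i-a\geq F_i$ and
$d_{ij}\leq p_i(r_j)$. The result is
\begin{equation}\label{eq:job}
m(x_i-\tau)^+\;=\;m(\eps F_i-2p_i-\tau)^+\;\leq\sum_{j\,:\,C_j^O>C_i+\tau}p_i(r_j),
\end{equation}
where we may take the positive part because the right side is nonnegative.

\medskip\noindent\emph{Charges to $J_j$:} Sum~\eqref{eq:job} over $i$. For a
fixed $j$, the indices $i$ that contribute satisfy $C_i<r_j+(F_j^O-\tau)$.
By~\eqref{eq:cap}, their terms total at most $ms(F_j^O-\tau)^+$. Therefore
\begin{equation}\label{eq:tail}
\sum_i(x_i-\tau)^+\;\leq\; s\sum_j(F_j^O-\tau)^+\qquad\text{for all }\tau\geq0 .
\end{equation}

\medskip\noindent{\bf Final Analysis:} It follows that
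$\sum_ix_i^k\leq s\sum_j(F_j^O)^k$. For $k=1$, take $\tau=0$
in~\eqref{eq:tail}. For $k>1$, integrate~\eqref{eq:tail} using the standard
identity
$$y^k=\int_0^\infty k(k-1)\,\tau^{k-2}\,(y-\tau)^+\,\mathrm{d}\tau
\qquad(y\geq0).$$
Finally, $\eps F_i\leq2p_i+x_i\leq2F_i^O+x_i$, so the triangle inequality gives
$$\eps\Big(\sum_iF_i^k\Big)^{1/k}\;\leq\;
\big(2+s^{1/k}\big)\Big(\sum_i(F_i^O)^k\Big)^{1/k}.$$
This proves Theorem~\ref{thm:lk}. \qed

\section{Proof of Lemma~\ref{lem:busy}}
\label{sec:busy}

Only \srpt's schedule is involved here. Say that a job $J_j\neq J_i$ is
\emph{ahead} at time $t$ if it is alive and $p_j(t)\leq p_i(t)$. Let $a\leq r_i$
be the earliest time such that all $m$ machines run jobs that are ahead
throughout $[a,r_i)$. This interval may be empty. The machines also run such
jobs whenever $J_i$ waits, so
\begin{equation}\label{eq:star}
\text{during $[a,C_i)$, either $J_i$ runs or all $m$ machines run jobs that are ahead.}
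\end{equation}
Job $J_i$ runs for $p_i/s$ time. Hence at least $ms(C_i-a)-mp_i$ units of work
in $[a,C_i)$ are done on jobs while they are ahead. By Lemma~\ref{lem:pair},
each $J_j$ receives at most $d_{ij}\leq p_i$ of this work. It therefore suffices
to show that at most $m$ jobs released before $a$ receive any of it.

At most $m$ jobs are running just before $a$. Any other unfinished job $J_j$
released before $a$ is waiting just before $a$. It must have
$p_j(a)>p_i=p_i(a)$, since otherwise all $m$ machines would be running jobs that
are ahead just before $a$, contrary to the choice of $a$. By~\eqref{eq:star}, as
long as $J_j$ is not ahead, it runs only when $J_i$ runs. So the positive gap
$p_j(t)-p_i(t)$ never shrinks during $[a,C_i)$, and $J_j$ is never ahead in that
interval. \qed

\section{Conclusion}

The scalability of \srpt\ for average flow time follows from a bound on the
delay between two jobs, together with the capacities of the two schedules.
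Adding a busy period extends the argument to every $\ell_k$-norm, with ratio
$O(\frac1\eps)$ for $\eps\leq1$ in place of $O(\frac1{\eps^2})$.

We have not tried to optimize the constants. The proof in
Section~\ref{sec:total} works for any $\sigma$ with
$\max\{1,\frac s2\}\leq\sigma<s$, so taking $\sigma=1$ already improves
Theorem~\ref{thm:avg} to $\frac2\eps$ for $\eps\leq1$. We do not know the exact
competitive ratio of \srpt\ at speeds close to $1$.

\end{document}
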